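\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gconv}{\operatorname{gconv}}
\newcommand{\tconv}{\operatorname{tconv}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\dtr}{d_{\rm tr}}

\title{Rigidity of Convexity in Tree Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Cartan's axiom of planes to singular spaces. Consider a complete, locally compact, geodesically complete length space of dimension at least three, with curvature bounded above and no local cut points. If its small geodesic triangles have dimension at most two, then it is a Riemannian manifold of constant curvature. In particular, no $\CAT(0)$ metric on the space of phylogenetic trees with five or more taxa has only two-dimensional triangles. We then show that tropical convexity is the only connected convexity on tree spaces that commutes with deleting taxa. The tropical metric is, up to scale, the only compatible metric with convex balls. An arbitrarily small perturbation of it has the tropical segments as its unique geodesics.
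\end{abstract}

\noindent{\bf Key words.} Axiom of planes, $\CAT(0)$ space, consensus method, geodesic triangle, phylogenetic tree, tropical convexity.

\smallskip
\noindent{\bf AMS subject classifications.} 53C23, 53C24, 52A01, 14T90, 92D15.

\section{Introduction}
\label{sec1}

Let $A$ be a finite set of at least two taxa. An equidistant tree on $A$ is recorded by its vector $u=(u_{ij})$ of distances between pairs of leaves. This vector satisfies
\begin{equation}
\label{eq:ultra}
u_{ik}\,\le\,\max(u_{ij},u_{jk})\qquad\text{for all distinct } i,j,k\in A .
\end{equation}
We call any real solution of \eqref{eq:ultra} an \emph{ultrametric}. \emph{Tree space} $\U_A$ is the set of ultrametrics modulo the line spanned by the all-one vector $\one$. For $A=[m]=\{1,\dots,m\}$ we write $\U_m$. This is a fan of dimension $m-2$, with one maximal cone for each rooted binary tree.

Two geometries on $\U_m$ are in common use. The metric of Billera, Holmes and Vogtmann \cite{BHV} is $\CAT(0)$. Its geodesics are unique, so each finite set $S$ has a geodesic convex hull $\gconv(S)$. The hull of three points is a \emph{geodesic triangle}. On the other hand, $\U_m$ is a tropical linear space \cite{AK}, so it contains the tropical convex hull
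\[
\tconv(u^1,\dots,u^s)\,=\,\bigl\{\max(u^1+\lambda_1\one,\dots,u^s+\lambda_s\one)\,:\,\lambda\in\RR^s\bigr\}
\]
of any $s$ of its points. The maximum is taken coordinatewise. The matching distance is the \emph{tropical metric} $\dtr(u,v)=\max(u-v)-\min(u-v)$.

Lin, Sturmfels, Tang and Yoshida \cite{LSTY} compared the two. They showed that BHV triangles can have arbitrarily high dimension, whereas tropical triangles have dimension at most two. This obstructs the extension of Nye's principal component analysis \cite{Nye} from lines to planes. A three-dimensional triangle also appears in \cite{LMO}, and principal components were later built from loci of Fr\'echet means instead \cite{NTWY}. However, tree space carries many other $\CAT(0)$ metrics \cite{GD}. One could hope that one of these has planes, or that some third kind of convexity serves better than either. In this paper we prove theorems that apply to all such choices at once.

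Sections \ref{sec2} and \ref{sec3} concern arbitrary metrics with an upper curvature bound. Our main result, Theorem~\ref{thm:main}, says that if any $r+1$ nearby points have a hull of dimension at most $r$, for a single $r$ with $2\le r<\dim X$, then $X$ is a Riemannian manifold of constant curvature. We assume that $X$ is complete and locally compact, that geodesics extend, and that there are no local cut points. Corollary~\ref{cor:trees} concludes that this property fails on $\U_m$ for \emph{every} metric with curvature bounded above, near every non-binary tree.

For smooth Riemannian manifolds, Theorem~\ref{thm:main} is a form of Cartan's axiom of planes \cite{Car}. Busemann \cite{Bus} developed a synthetic theory under the axiom that geodesics do not branch. That axiom fails in tree space. Our task is to deduce it from the dimension bound, and then to reach the hypothesis of Busemann's bisector theorem. Other aspects of three-point hulls were settled recently: they are not closed in generic Riemannian manifolds \cite{LP}, and their closure in a $\CAT(0)$ space need not be compact \cite{Goo}.

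Section~\ref{sec4} explains why the tropical structure is forced. A set of taxa is usually a sample from a larger set, so one wants constructions that commute with deleting taxa. Theorem~\ref{thm:rules} classifies all unanimous set-valued constructions with that property. They are unions of tropical polytopes, indexed by simplicial complexes.

Section~\ref{sec5} treats metrics in which tropical segments are geodesics. Theorem~\ref{thm:tropunique} characterizes $\dtr$ among these by the convexity of its balls. Theorem~\ref{thm:crofton} removes a drawback of $\dtr$ noted in \cite{LSTY}: an explicit small perturbation has unique geodesics, and they are the tropical segments. Section~\ref{sec6} collects the consequences for statistics and states two open problems.

\section{Tangent Cones}
\label{sec2}

We use the setting of Lytchak and Nagano \cite{LN}, and we refer to \cite{BH} for basics. A metric space $X$ is \emph{GCBA} if it is separable and locally compact, has curvature bounded above by some $\kappa$, and every local geodesic extends beyond its endpoints. Dimension means topological dimension.

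An open ball $U$ of radius $\rho$ is \emph{tiny} if the concentric closed ball of radius $10\rho$ is compact and $\CAT(\kappa)$, and $\rho\le\pi/(100\sqrt\kappa)$ in case $\kappa>0$. Thus every ball in a proper, geodesically complete $\CAT(0)$ space is tiny. In a tiny ball, the geodesic $[x,y]$ is unique, balls are convex, and two geodesics that meet at angle $\pi$ form a geodesic. We write $d_y$ for the distance function from $y$. The \emph{tangent cone} $T_x$ is the Euclidean cone over the space of directions $\Sigma_x$. The vector $\log_x y\in T_x$ has length $d(x,y)$ and points along $[x,y]$. We need two facts, from \cite[\S5]{LN} and \cite[Theorems 1.2 and 1.3]{LN} respectively.

\begin{itemize}
\item[\bf(G1)] The cone $T_x$ is a proper, geodesically complete $\CAT(0)$ space of finite dimension, and every direction at $x$ is tangent to a geodesic. The rescaled spaces $(\lambda X,x)$ converge to $T_x$ as $\lambda\to\infty$. The point of $[x,y]$ at distance $d(x,y)/\lambda$ from $x$ converges to $\log_x y$.
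\item[\bf(G2)] All small balls around $x$ have dimension $\dim T_x$. If $\dim X=n$, with $1\le n<\infty$, then $T_x$ is isometric to $\RR^n$ for infinitely many points $x$.
\end{itemize}

Fix an integer $r\ge2$. We consider the following property of a tiny ball, or of a $\CAT(0)$ space:
\begin{itemize}
\item[$(\mathbf{P}_r)$] Any $r+1$ points have a geodesic convex hull of dimension at most $r$.
\end{itemize}
Hulls are not assumed to be closed. We first check that dimension bounds pass to limits; compare \cite[\S3.3]{LN}.

\begin{lemma}
\label{lem:limit}
Let $S_1,S_2,\dots$ be $s$-tuples in a tiny ball $U$ with $\dim\gconv(S_i)\le r$. Suppose they converge to a tuple $S$, either in $U$ or, under rescaling, in a tangent cone. Then $\dim\gconv(S)\le r$.
\end{lemma}

\begin{proof}
The set $\gconv(S)$ arises from $S$ by repeatedly adding all geodesics between points already constructed. Hence it is $\sigma$-compact. Since geodesics converge to geodesics, each of its points is a limit of points of $\gconv(S_i)$. By the countable sum theorem, it suffices to bound the dimension of a compact subset $Q\subset\gconv(S)$.

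Cover $Q$ by open balls of radius $\varepsilon$ with centers $q_1,\dots,q_N\in Q$, and choose $q^i_j\in\gconv(S_i)$ converging to $q_j$. A partition of unity maps $Q$ to the simplex with vertex set $[N]$. Map that simplex to $\gconv(S_i)$ by sending $j$ to $q^i_j$ and coning along geodesics, one vertex at a time. Each face lands in the hull of its vertices. For large $i$, convexity of balls shows that the composite sends $q$ to within $3\varepsilon$ of $q_j^i$ whenever the $j$-th weight of $q$ is positive. Its fibers therefore have diameter at most $9\varepsilon$, and its image is compact of dimension at most $r$. A compact metric space that admits such maps for all $\varepsilon>0$ has dimension at most $r$; see \cite[\S1.10]{Eng}.
\end{proof}

\begin{lemma}
\label{lem:planar}
Let $U$ be a tiny ball with $(\mathbf P_r)$, and let $x\in U$. Then $T_x$ has $(\mathbf P_r)$. If $T_x\cong\RR^n$ with $n>r$, then $\log_x$ maps every geodesic in $U$ into a linear subspace of dimension two.
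\end{lemma}

\begin{proof}
The first claim follows from (G1) and Lemma~\ref{lem:limit}. Suppose that $y_1,y_2,y_3\in[b,c]$ have linearly independent logarithms. Choose $y_4,\dots,y_{r+1}\in U$ so that all $r+1$ vectors $\log_x y_j$ are independent. The set $K=\gconv(x,b,c,y_4,\dots,y_{r+1})$ has dimension at most $r$, and it contains all the geodesics $[x,y_j]$. By (G1), tuples in $K$ converge under rescaling to $(0,\log_x y_1,\dots,\log_x y_{r+1})$. These points span an $(r+1)$-simplex, contrary to Lemma~\ref{lem:limit}.
\end{proof}

Thus every geodesic looks planar when viewed from a Euclidean point. In a cone we can slide the viewpoint along a ray, and this is very restrictive.

\begin{proposition}
\label{prop:cone}
Let $C$ be a proper, geodesically complete $\CAT(0)$ Euclidean cone with apex $o$, of dimension $n>r$. If $C$ has $(\mathbf P_r)$ and $C\setminus\{o\}$ is connected, then $C$ is isometric to $\RR^n$.
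\end{proposition}

\begin{proof}
Write $|x|=d(o,x)$. By (G2) and scaling, there is a point $a$ with $|a|=1$ and $T_a\cong\RR^n$. Let $e\in T_a$ be the unit vector pointing away from $o$. We set
\[
F(x)=\log_a x+e,\qquad C_a=\{x\ne o\,:\,0<\angle_o(a,x)<\pi\}.
\]
The map $F:C\to\RR^n$ is continuous, and it is onto because geodesics extend. If $x\in C_a$, then $a$ and $x$ span a flat convex sector. In that sector $\log_a x=x-a$, so $F$ embeds the sector linearly and isometrically. If $x\notin C_a$, then $F(x)=\pm|x|e$. Hence $F$ preserves norms, commutes with positive scalars, and satisfies $C_a=F^{-1}(\RR^n\setminus\RR e)$. We claim:
\begin{equation}
\label{eq:iso}
d(b,c)=|F(b)-F(c)|\quad\text{whenever } e,F(b),F(c)\text{ are linearly independent.}
\end{equation}

Let $x\in[b,c]$ and $\lambda>0$. Apply Lemma~\ref{lem:planar} at $a$ to the geodesic $[b/\lambda,c/\lambda]$. It shows that $F(x)-\lambda e$ lies in the span of $F(b)-\lambda e$ and $F(c)-\lambda e$. Thus
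\[
F(x)\,=\,\alpha F(b)+\beta F(c)+\lambda(1-\alpha-\beta)\,e .
\]
The three coefficients do not depend on $\lambda$, so $\alpha+\beta=1$. That is, $F$ maps $[b,c]$ into the affine line through $F(b)$ and $F(c)$. In particular $o\notin[b,c]$, so $b$ and $c$ span a flat sector. The point $b+c$ of that sector lies on $[sb,tc]$ for all $s,t>1$ with $1/s+1/t=1$. By what we just proved, $F(b+c)$ lies on each of the lines through $sF(b)$ and $tF(c)$. Their only common point is $F(b)+F(c)$. Therefore $|b+c|=|F(b)+F(c)|$, and the parallelogram law gives \eqref{eq:iso}.

Now let $b,c\in C_a$ be arbitrary. Since $n\ge3$ and $F$ is onto, there are points $c_i$ with $F(c_i)\to F(c)$ such that \eqref{eq:iso} applies to both $(b,c_i)$ and $(c,c_i)$. The second pair gives $c_i\to c$. The first then gives $d(b,c)=|F(b)-F(c)|$. So $F$ maps the closure $E_a$ of $C_a$ isometrically onto $\RR^n$, sending $o$ to $0$.

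The set $C_a$ is open, so every unit vector $a'\in C_a$ has $T_{a'}\cong\RR^n$, and the same construction applies to $a'$. Since $E_a$ is Euclidean and contains $o$ and $a'$, we have $E_a\subset E_{a'}$. Both sets are isometric to $\RR^n$, so they are equal. Every point of $E_a\setminus\{o\}$ lies in one of the open sets $C_{a'}\subset E_a$. Hence $E_a\setminus\{o\}$ is open and closed in $C\setminus\{o\}$, and $C=E_a$.
\end{proof}

\begin{example}
Let $C$ be the open book with three pages $\RR^2\times\RR_{\ge0}$. Place $a=(0,0,1)$, $b=(2,0,1)$ and $c=(0,2,1)$ on different pages. The three geodesics cross the spine at $(1,0)$, $(0,1)$ and $(1,1)$. Together with $a$, these points span a tetrahedron, so $(\mathbf P_2)$ fails. By contrast, glue two copies of $\RR^3$ at the origin. Every hull of three points is then a flat triangle, possibly degenerate, with at most one segment attached. So the connectivity hypothesis in Proposition~\ref{prop:cone} is needed.
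\end{example}

\section{The Axiom of Planes}
\label{sec3}

Euclidean tangent cones do not prevent geodesics from branching tangentially. To exclude this we need some calculus. The distance charts in the next lemma are familiar from \cite{LN}. We include a proof of the exact form that we use.

\begin{lemma}
\label{lem:chart}
Let $p$ be a point in a tiny ball $U$ with $T_p\cong\RR^n$.
\begin{itemize}
\item[\rm(a)] The function $(x,y,z)\mapsto\angle_x(y,z)$ is continuous at each triple $(p,y,z)$ with $y,z\ne p$.
\item[\rm(b)] Suppose the directions $v_1,\dots,v_n$ from $p$ to $y_1,\dots,y_n\in U$ form a basis. Then $\Phi=(d_{y_1},\dots,d_{y_n})$ maps a neighborhood of $p$ homeomorphically onto an open subset of $\RR^n$. If the direction from $p$ to $y\ne p$ is $\sum c_jv_j$, then $d_y\circ\Phi^{-1}$ is differentiable at $\Phi(p)$, with gradient $(c_1,\dots,c_n)$.
\end{itemize}
\end{lemma}

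\begin{proof}
Fix a small $\eta>0$. For (a), let $(x_i,y_i,z_i)\to(p,y,z)$. Extend $[y_i,x_i]$ beyond $x_i$ by length $\eta$, to a point $y_i'$. Along a subsequence, $y'_i\to y'$ with $p\in[y,y']$. Then
\[
\angle_{x_i}(y_i,z_i)+\angle_{x_i}(z_i,y'_i)\,\ge\,\pi\,=\,\angle_p(y,z)+\angle_p(z,y').
\]
Angles are upper semicontinuous, so both summands on the left converge to those on the right.

For (b), let $Z$ be the compact set $\{\eta/2\le d_p\le2\eta\}$. Let $v$ and $u$ be the directions from $p$ to $y$ and to $z\in Z$. By (a) and the first variation formula,
\begin{equation}
\label{eq:var}
d_y(x')-d_y(x)\,=\,-\bigl(\langle v,u\rangle+o(1)\bigr)\,d(x,x')\qquad\text{for } x'\in[x,z],
\end{equation}
as $x,x'\to p$, uniformly in $z\in Z$. Every geodesic $[x,x']$ near $p$ extends to a point of $Z$. Hence $\Phi$ is bi-Lipschitz on a small neighborhood $W$ of $p$. Likewise, $d_y-\sum c_jd_{y_j}$ differs from its value at $p$ by $o(d_p)$.

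It remains to see that $\Phi$ is open on $W$. Take a closed ball in $W$ with center $x_0$, and take $t\in\RR^n$ close to $\Phi(x_0)$. Then $|\Phi-t|$ attains its minimum over the ball at an interior point $x$. If $\Phi(x)\ne t$, choose $z\in Z$ so that the vector $(-\langle v_j,u\rangle)_j$ is a positive multiple of $t-\Phi(x)$. By \eqref{eq:var}, moving from $x$ towards $z$ decreases $|\Phi-t|$, provided $W$ was chosen small enough. Hence $\Phi(x)=t$.
\end{proof}

In the next two propositions, $U$ is a tiny ball with $(\mathbf P_r)$, and $T_x\cong\RR^n$ for all $x\in U$, where $n>r$. By Lemma~\ref{lem:chart}, $U$ is a connected manifold of dimension $n\ge3$.

\begin{proposition}
\label{prop:nobranch}
Geodesics in $U$ do not branch.
\end{proposition}

\begin{proof}
Suppose that unit speed geodesics $\gamma,\gamma':[0,T]\to U$ agree on $[0,t_0]$, where $t_0>0$, and that $\gamma(T)\ne\gamma'(T)$. Put $a=\gamma(0)$, $x=\gamma(t_0)$ and $g=d_a-d_x$. Consider the shadow cast by $x$:
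\[
E\,=\,\{y\in U: x\in[a,y]\}\,=\,\{y\in U:g(y)=d(a,x)\}.
\]
Call a point $z\in U\setminus\{a,x\}$ \emph{transverse} if $0<\angle_z(a,x)<\pi$. We note two facts.
\begin{itemize}
\item[(F1)] If $z$ is transverse, then $\log_zE$ lies in the plane spanned by $\log_za$ and $\log_zx$. This is Lemma~\ref{lem:planar} for the geodesics $[a,y]$ with $y\in E$.
\item[(F2)] Near a point $b\in E\setminus\{x\}$, the function $g$ is constant along each geodesic that contains no transverse point. Indeed, $\angle_b(a,x)=0$, so nearby points $z$ that are not transverse have $\angle_z(a,x)=0$. Now use the first variation formula.
\end{itemize}

We first show that $E$ has empty interior. Suppose not. The set $U\setminus\{x\}$ is connected and contains $a\notin E$, so the interior of $E$ has a boundary point in $U\setminus\{x\}$. Take an interior point $w$ of $E$ very close to it. Let $b$ be a point nearest to $w$ outside the interior of $E$. Then $b\in E\setminus\{x\}$, and $g$ is not constant near $b$. By (F2), $b$ is a limit of transverse points. By (F1) and continuity of angles, the directions from $b$ to any three points of $E\setminus\{b\}$ have Gram determinant zero. However, every geodesic that leaves $b$ at an acute angle with $[b,w]$ enters the open ball of radius $d(w,b)$ around $w$, and that ball lies in $E$. These directions span $\RR^n$, a contradiction.

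We next exhibit an open subset of $E$. Put $b'=\gamma'(T)$. This point lies in $E$ but not on $\gamma$. The angle $\angle_{\gamma(t)}(a,b')$ is continuous on $[t_0,T]$. It equals $\pi$ at $t_0$. It is less than $\pi$ at $T$, because $d(a,b')=T$. So there is a point $b=\gamma(t)$, with $t>t_0$, at which the directions to $x$ and $b'$ span a plane. Choose an open cap in $\Sigma_b$ whose closure misses that plane. Let $O$ be the set of points $z$ with $0<d(b,z)<\delta$ whose direction from $b$ lies in the cap. This is a nonempty open set.

For $z\in O$, extend $[z,b]$ beyond $b$ by a fixed small length, to a point $z^*$. The directions from $b$ to $x,b',z^*$ have Gram determinant bounded away from zero. The points $z^*$ range in a compact set that avoids $b$. By Lemma~\ref{lem:chart}(a), if $\delta$ is small, then the directions from $z$ to $x,b',z^*$ are independent as well. The last of these is also the direction from $z$ to $b$. Since $x,b',b\in E$, it follows from (F1) that no point of $O$ is transverse. Applying (F2) to the geodesics $[b,z]$ gives $O\subset E$. This contradicts the previous paragraph.
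\end{proof}

The next step derives a metric statement from planarity: the distances from $z$ to two points determine the distances from $z$ to all points between them.

\begin{proposition}
\label{prop:bisector}
Let $B$ be the ball concentric with $U$ of one tenth the radius. If $b,c,z,z'\in B$ satisfy $d_b(z)=d_b(z')$ and $d_c(z)=d_c(z')$, then $d_y(z)=d_y(z')$ for all $y\in[b,c]$.
\end{proposition}

\begin{proof}
Assume $b\ne c$ and $z\ne z'$. If two geodesics in $U$ leave a point in the same direction, then a backward extension of one is also a backward extension of the other. By Proposition~\ref{prop:nobranch}, one contains the other. Hence the metric sphere $S$ around $b$ through $z$ maps homeomorphically onto $\Sigma_b=\mathbb S^{n-1}$.

Let $s_-,s_+\in S$ correspond to the direction of $c$ and its opposite. By the equality case of the triangle inequality, $s_-$ is the unique minimum of $d_c$ on $S$, and $s_+$ is the unique maximum. At any other point $w\in S$, the directions to $b$ and $c$ are independent, since otherwise $w,b,c$ would lie on one geodesic. So $(d_b,d_c)$ extends to a chart $\Phi$ around $w$, as in Lemma~\ref{lem:chart}(b). In particular, $d_c|_S$ has no local extrema besides $s_\pm$.

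Put $t=d_c(z)$. Since $z\ne z'$, we have $d_c(s_-)<t<d_c(s_+)$. The set $S\cap\{d_c\le t\}$ is connected. Indeed, if it were a disjoint union of two nonempty compact sets, then each would contain a local minimum of $d_c|_S$. Similarly, $S\cap\{d_c\ge t\}$ is connected. A sphere of dimension at least two is unicoherent: two closed connected sets that cover it have connected intersection. Therefore $L=S\cap\{d_c=t\}$ is connected.

Let $w\in L$, and note that $w\notin[b,c]$. At all points near $w$, the directions defining $\Phi$ still form a basis. By Lemma~\ref{lem:planar}, the direction to $y$ is a combination of the directions to $b$ and $c$. By Lemma~\ref{lem:chart}(b), the last $n-2$ partial derivatives of $d_y\circ\Phi^{-1}$ vanish on a neighborhood of $\Phi(w)$. Thus $d_y$ is locally constant on $L$. It is therefore constant on $L$, which contains $z$ and $z'$.
\end{proof}

We now invoke a classical result. A \emph{G-space} is a proper geodesic space in which geodesics do not branch, and in which each point has a neighborhood whose geodesics all extend beyond their endpoints. The \emph{bisector} of two distinct points is the set of points equidistant from them.

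\begin{theorem}[Busemann {\cite[Theorem 46.1]{Bus}}]
\label{thm:busemann}
Let $B$ be a sufficiently small open ball around a point of a G-space. Suppose that the bisector of any two distinct points of $B$ contains the segment between any two of its points in $B$. Then $B$ is isometric to a ball in a Euclidean, hyperbolic or spherical space.
\end{theorem}

We say that $X$ has \emph{no local cut points} if each $x\in X$ has arbitrarily small neighborhoods $V$ with $V\setminus\{x\}$ connected. Here is our main result.

\begin{theorem}
\label{thm:main}
Let $X$ be a complete GCBA length space with no local cut points, and let $2\le r<\dim X$. Then $X$ is covered by tiny balls with $(\mathbf P_r)$ if and only if $X$ is a Riemannian manifold of constant curvature. In particular, if $X$ is $\CAT(0)$ and has $(\mathbf P_r)$, then $X$ is a Euclidean space or a rescaled real hyperbolic space.
\end{theorem}

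\begin{proof}
In constant curvature, $r+1$ nearby points lie in a totally geodesic $r$-dimensional ball. For the converse, let $R=\{x:\dim T_x>r\}$. By (G2), this set is nonempty and closed. Let $x\in R$. The space $\Sigma_x$ is a continuous image of a connected punctured neighborhood of $x$, so it is connected. Lemma~\ref{lem:planar} and Proposition~\ref{prop:cone} give $T_x\cong\RR^n$ for some $n>r$. By Lemma~\ref{lem:chart}, a neighborhood of $x$ is an $n$-manifold. Hence $R$ is open and $n$ is locally constant. Since $X$ is connected, all tangent cones are isometric to the same $\RR^n$.

By the Hopf--Rinow theorem and Proposition~\ref{prop:nobranch}, $X$ is a G-space. By Proposition~\ref{prop:bisector} and Theorem~\ref{thm:busemann}, each point has a neighborhood of constant curvature. The curvatures agree on overlaps.
\end{proof}

For tree space only the first paragraph of this proof is needed, so completeness plays no role.

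\begin{corollary}
\label{cor:trees}
Let $2\le r\le m-3$. Give $\U_m$ any metric with curvature bounded above that induces the usual topology. Then every neighborhood of every non-binary tree contains $r+1$ trees whose geodesic convex hull has dimension at least $r+1$. The same holds for all sufficiently small perturbations of these trees.
\end{corollary}

\begin{proof}
Let $p$ be a tree with $k$ internal edges, whose internal nodes have $m_0,\dots,m_k$ children. Near $p$, the space $\U_m$ is homeomorphic to $\RR^k\times\prod_j\U_{m_j}$ near its origin. The link of the origin in $\U_l$ is homotopy equivalent to a wedge of $(l-1)!$ spheres of dimension $l-3$; see \cite{AK}. So the link of $p$ is homotopy equivalent to a wedge of $\prod_j(m_j-1)!$ spheres of dimension $m-3$. Hence $\U_m$ has no local cut points, and its local homology is nonzero everywhere. The latter implies that geodesics extend \cite[\S4.2]{LN}, so $\U_m$ is GCBA.

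Suppose a tiny ball around $p$ has $(\mathbf P_r)$. Then $T_p\cong\RR^{m-2}$ and $p$ is a manifold point, as in the proof above. This forces $\prod_j(m_j-1)!=1$, so $p$ is binary. The last assertion follows from Lemma~\ref{lem:limit}.
\end{proof}

\section{Deleting Taxa}
\label{sec4}

We now put metrics aside. Any injection $B\to A$ induces a restriction map $\U_A\to\U_B$, written $u\mapsto u|_B$. A \emph{rule} in $s$ arguments assigns a subset $c(\mathbf u)\subset\U_A$ to each finite set $A$ and each \emph{profile} $\mathbf u=(u^1,\dots,u^s)\in\U_A^s$. Means, medians, geodesics and convex hulls are all examples. We impose two axioms:
\begin{itemize}
\item[\bf(U)] $c(u,\dots,u)=\{u\}$ for every tree $u$.
\item[\bf(D)] $c(\mathbf u)|_B=c(\mathbf u|_B)$ for every profile $\mathbf u$ and every injection $B\to A$.
\end{itemize}
We assume neither continuity nor symmetry in the arguments.

\begin{example}
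For $\sigma\subset[5]$, let $D_\sigma\in\U_5$ have entry $0$ on pairs inside $\sigma$, and entry $1$ on all other pairs. The trees $D_{123}$ and $D_{124}$ have the same restriction to $\{1,2,5\}$, and in it the taxa $1,2$ form a clade. The BHV geodesic between them passes through the star tree, which loses that clade. So BHV geodesics violate (D). The tropical segment passes through $\max(D_{123},D_{124})=D_{12}$ instead.
\end{example}

Axioms of this kind go back to Arrow's work on social choice. Leclerc \cite{Lec} proved Arrow-type theorems for single-valued rules on valued relations, such as ultrametrics, that act on each pair of taxa separately. For trees without edge lengths, Bryant, Francis and Steel \cite{BFS} showed that no regular consensus method is stable under adding taxa. Com\u{a}neci and Joswig \cite{CJ} showed that tropically convex methods preserve common rooted triples. The following classification goes in the opposite direction: it derives tropical convexity from the axioms.

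\begin{theorem}
\label{thm:rules}
A rule satisfies {\rm(U)} and {\rm(D)} if and only if there is a nonempty family $\Delta$ of nonempty subsets of $[s]$ such that, for all profiles $\mathbf u$,
\begin{equation}
\label{eq:rule}
c(\mathbf u)\,=\,\bigcup_{I\in\Delta}\tconv(u^\alpha:\alpha\in I).
\end{equation}
\end{theorem}

\begin{proof}
Restriction commutes with coordinatewise maxima, so the rules \eqref{eq:rule} satisfy both axioms. Conversely, assume (U) and (D), and let $w\in c(\mathbf u)$. Fix real vectors that represent $w$ and the $u^\alpha$. The \emph{label} of a pair $ij$ is $p_{ij}=(u^1_{ij},\dots,u^s_{ij})\in\RR^s$. Whenever we extend the $u^\alpha$ to more taxa, (D) lets us extend $w$ so that $w\in c(\mathbf u)$ still holds. We proceed in three steps.

\smallskip
\emph{Step 1. If $p_{kl}=p_{ij}+t\one$, then $w_{kl}=w_{ij}+t$.}
Put $P=p_{ij}+T\one$ with $T$ large. Add two taxa $z,z'$, with labels $p_{xz}=P$ and $p_{xz'}=p_{zz'}=P+\one$ for all $x\in A$. On each triple $\{x,z,z'\}$, the $s$ trees agree modulo constants. By (U) and (D), $w$ agrees with them there. So $w_{xz}=w_{zz'}-1$ has a value $h$ that is independent of $x$. The $s$ trees also agree on $\{i,j,z\}$ and on $\{k,l,z\}$. This gives $w_{ij}=h-T$ and $w_{kl}=h-T+t$.

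\smallskip
\emph{Step 2. We have}
\begin{equation}
\label{eq:lambda}
w=\max_\alpha\,(u^\alpha+\lambda_\alpha\one),\qquad\text{where }\ \lambda_\alpha=\min_{ij}\,(w_{ij}-u^\alpha_{ij}).
\end{equation}
The inequality $\ge$ is clear. Fix a pair $kl$. For each $\alpha$, take the label of a pair that attains the minimum $\lambda_\alpha$. Add a multiple of $\one$ to obtain a vector $q_\alpha$ whose $\alpha$-th coordinate is $u^\alpha_{kl}$. Join $k$ to $l$ by a path of $2s$ edges through new taxa. Label its edges by $q_1,\dots,q_s$, using each label twice.

For each $\beta$, the $\beta$-th coordinates give edge weights on this path and on the complete graph on $A$. Define the distance between two taxa as the minimum, over all paths joining them, of the largest weight on the path. This is an ultrametric. It extends $u^\beta$, because the new path contains an edge of weight $u^\beta_{kl}$ and so provides no shortcut. It takes the prescribed value on each new edge, because any other route between its endpoints uses the second edge with the same label. We have thus extended the profile.

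Extend $w$ accordingly. By Step 1, its value on an edge labeled $q_\alpha$ is $u^\alpha_{kl}+\lambda_\alpha$. Applying \eqref{eq:ultra} along the path gives $w_{kl}\le\max_\alpha(u^\alpha_{kl}+\lambda_\alpha)$, as required.

\smallskip
\emph{Step 3.} Let $\Delta$ consist of all nonempty $I\subset[s]$ such that $\tconv(v^\alpha:\alpha\in I)\subset c(\mathbf v)$ for every profile $\mathbf v$. We must find $I\in\Delta$ with $w\in\tconv(u^\alpha:\alpha\in I)$.

Profiles on disjoint sets of taxa can be \emph{merged}, by giving all mixed pairs one large value. Start from $(\mathbf u_0,w_0)=(\mathbf u,w)$. Obtain $\mathbf u_N$ by merging $\mathbf u_{N-1}$ with $s$ new pairs, labeled $Ne_1,\dots,Ne_s$, and extend $w_{N-1}$ to $w_N\in c(\mathbf u_N)$. The corresponding coefficients $\lambda^N_\alpha$ in \eqref{eq:lambda} decrease to limits $\lambda^\infty_\alpha\in\RR\cup\{-\infty\}$. Let $I$ be the set of $\alpha$ for which the limit is finite. Passing to the limit in \eqref{eq:lambda} on $A$ shows that $I\ne\emptyset$ and $w\in\tconv(u^\alpha:\alpha\in I)$.

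Take $N$ so large that $N+\lambda^\infty_\alpha>\max_\beta\lambda^0_\beta$ for all $\alpha\in I$. Consider any extension $(\mathbf u',w')$ of $(\mathbf u_N,w_N)$, with coefficients $\lambda'\le\lambda^N$. For $\alpha\in I$, the value of $w'$ on the pair labeled $Ne_\alpha$ is at least $N+\lambda^N_\alpha$. Only the $\alpha$-th term in \eqref{eq:lambda} can be that large. Hence $\lambda'_\alpha=\lambda^N_\alpha$. This applies in particular to the later members of our sequence, so $\lambda'_\alpha=\lambda^\infty_\alpha$.

Now let $\mathbf v$ be any profile and $x\in\tconv(v^\alpha:\alpha\in I)$. Choose representatives so that $x=\max_{\alpha\in I}(v^\alpha+\lambda^\infty_\alpha\one)$, and let $\mathbf u'$ be the merger of $\mathbf u_N$ and $\mathbf v$. For $\alpha\notin I$ we have $\lambda'_\alpha\le\lambda^N_\alpha\to-\infty$. So, for large $N$, the restriction of $w'$ to the taxa of $\mathbf v$ equals $x$. By (D), $x\in c(\mathbf v)$. This proves $I\in\Delta$.
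\end{proof}

The family $\Delta$ may be taken to be a simplicial complex. We record three special cases. A \emph{convexity} on $\U_A$ is a family of subsets, called convex, that contains $\U_A$ and all singletons and is closed under intersections.

\begin{corollary}
\label{cor:rules}
\begin{itemize}
\item[\rm(a)] A single-valued rule with {\rm(U)} and {\rm(D)} returns $u^\alpha$ for a fixed index $\alpha$.
\item[\rm(b)] If a rule in two arguments satisfies {\rm(U)} and {\rm(D)}, and each $c(u,v)$ is a connected set containing $u$ and $v$, then $c(u,v)=\tconv(u,v)$.
\item[\rm(c)] Suppose each $\U_A$ carries a convexity, and hulls of finite sets commute with restriction. Then either all finite sets are convex, or the hull of every finite set is its tropical convex hull.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (b) are read off from \eqref{eq:rule}. For (c), apply the theorem for each $s$. All hulls lie inside the tropical hulls. If every $\Delta$ consists of singletons, then finite sets are convex. Otherwise, using profiles with only two distinct trees, we see that the hull of $u$ and $v$ always contains $\tconv(u,v)$. Convex sets are then tropically convex, which gives the reverse inclusion.
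\end{proof}

\section{Tropical Metrics}
\label{sec5}

A tropical segment is a polygonal arc whose pieces have $0/1$ direction vectors, and each subarc is again a tropical segment \cite[\S5.2]{MS}. Call a metric $d$ on a tropically convex set \emph{compatible} if it induces the usual topology and
\[
d(u,w)+d(w,v)=d(u,v)\qquad\text{for all } w\in\tconv(u,v).
\]
This says that tropical segments are geodesics. Asking for such metrics is a tropical version of Hilbert's fourth problem. The metric $\dtr$ is compatible \cite[\S4]{LSTY}. Its closed balls are defined by bounds on differences of coordinates, so they are tropically convex. These two properties determine it, with no assumption of smoothness or translation invariance.

\begin{theorem}
\label{thm:tropunique}
Let $m\ge4$. Every compatible metric $d$ on $\U_m$ whose closed balls are tropically convex is a constant multiple of $\dtr$.
\end{theorem}

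\begin{proof}
Fix a binary tree. On its cone, $u_{ij}$ depends only on the last common ancestor of $i$ and $j$. This identifies the interior of the cone with an open convex set $O\subset\RR^{m-1}/\RR\one$. The identification merely removes repeated coordinates, so it respects maxima and $\dtr$. For $I\subset[m-1]$, let $e_I$ be its indicator vector.

Partition $[m-1]$ into nonempty sets $I,J,K$. Then $e_I+e_J+e_K=0$ in the quotient. For $y\in O$ and small $a,b>0$, consider the points
\[
z=y-ae_I,\qquad x=y-be_K,\qquad p=x-ae_I,\qquad q=x-be_J=y+be_I .
\]
We have $y=\max(z,x)$, and $y$ also lies on the straight tropical segment from $z$ to $q$. Hence
\[
d(z,x)=d(z,y)+d(y,x)\qquad\text{and}\qquad d(z,q)=d(z,y)+d(y,q).
\]
Moreover $x=\max(x-ae_I,x-be_J)$ lies in $\tconv(p,q)$. Convexity of balls gives $d(z,x)\le\max(d(z,p),d(z,q))$. Keep $a$ fixed and take $b$ so small that $d(z,p)=d(z,z-be_K)<d(z,y)$. Then $d(z,x)\le d(z,q)$, which means that
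\begin{equation}
\label{eq:cyclic}
d(y,\,y-be_K)\,\le\,d(y,\,y+be_I).
\end{equation}
This holds for all small $b$, uniformly for $y$ in a compact subset of $O$.

The triangle with vertices $y$, $y+be_I$, $y+be_I+be_J$ has sides $be_I,be_J,be_K$, in cyclic order. Apply \eqref{eq:cyclic} at each vertex, permuting $I,J,K$ cyclically. Each side is at most as long as the next one, so the triangle is equilateral:
\[
d(y,\,y+be_I)\,=\,d(y,\,y+be_{I\cup J})\,=\,d(y+be_I,\,y+be_I+be_J).
\]
The proper nonempty subsets of $[m-1]$ form a connected poset, since $m-1\ge3$. Hence $\ell(y,b)=d(y,y+be_I)$ does not depend on $I$, and $\ell(y+be_I,b)=\ell(y,b)$.

Let $y'$ be near $y$. For large $N$, there is a path with steps $\pm(b/N)e_i$ that stays near the straight segment from $y$ to $y'$ and leads from $y$ to a point $y_N$, where $y_N\to y'$. By compatibility,
\[
\ell(y,b)\,=\,N\ell(y,b/N)\,=\,N\ell(y_N,b/N)\,=\,\ell(y_N,b)\,\longrightarrow\,\ell(y',b).
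\]
So $\ell$ is locally independent of $y$. It is also additive and continuous in $b$. Since $O$ is connected, there is a constant $c$ with $d(y,y+be_I)=cb$ for all such segments in $O$. By continuity, this extends to the closed cone.

Adjacent maximal cones share a ray with a $0/1$ direction, so they have the same constant. The adjacency graph is connected, so $c$ is the same for all cones. Finally, any tropical segment in $\U_m$ splits into finitely many pieces, each having a $0/1$ direction and lying in a single cone. Both $d$ and $c\,\dtr$ are additive along the segment, and they agree on each piece.
\end{proof}

If we give up convex balls, then we can make geodesics unique. The construction adapts Busemann's use of Crofton formulas in Hilbert's fourth problem \cite{Bus2}, with tropical halfspaces \cite{Jos} in place of ordinary ones. Put $g(t)=\frac12\bigl(1-\frac{t}{1+|t|}\bigr)$. For $x,y\in\RR^e/\RR\one$, define
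\[
\theta(x,y)=\frac1{e^3}\sum_{k=1}^e\Bigl(\,\sum_{i=1}^e\min\bigl(g(x_i-x_k),\,g(y_i-y_k)\bigr)\Bigr)^{2},
\qquad
\delta(x,y)=\theta(x,x)+\theta(y,y)-2\theta(x,y).
\]
This is invariant under permuting coordinates, and it takes $O(e^2)$ arithmetic operations to evaluate.

\begin{theorem}
\label{thm:crofton}
For every $\varepsilon>0$, the function $d_\varepsilon=\dtr+\varepsilon\delta$ is a metric on $\RR^e/\RR\one$ with $\dtr\le d_\varepsilon\le(1+\varepsilon)\dtr$. The unique geodesic between $x$ and $y$ is $\tconv(x,y)$. Thus every tropical linear space, and in particular $\U_m$, is uniquely geodesic for $d_\varepsilon$, with $\gconv=\tconv$.
\end{theorem}

\begin{proof}
Choose indices $i,j,k\in[e]$ uniformly at random, and choose real numbers $s,t$ with density $-g'$, all independently. This density is positive and at most $1/2$. Consider the random tropical halfspace
\[
H=\{w\,:\,w_i-w_k\le s\ \text{ and }\ w_j-w_k\le t\}.
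\]
Then $\theta(x,y)$ is the probability that $H$ contains both $x$ and $y$. So $\delta(x,y)$ is the probability that $H$ contains exactly one of them. In that event, $s$ lies between $x_i-x_k$ and $y_i-y_k$, or $t$ lies between $x_j-x_k$ and $y_j-y_k$. Hence $0\le\delta\le\dtr$. Furthermore,
\begin{equation}
\label{eq:defect}
\delta(x,z)+\delta(z,y)-\delta(x,y)\,=\,2\cdot{\rm Prob}\,(H\text{ separates $z$ from both $x$ and $y$}).
\end{equation}
In particular, $d_\varepsilon$ is a metric.

The set $H$ is given by $\max(w_i-s,w_j-t)\le w_k$, and its complement by the opposite strict inequality. Both are closed under maxima, so both are tropically convex. Therefore \eqref{eq:defect} vanishes for $z\in\tconv(x,y)$, and $d_\varepsilon$ is compatible.

Suppose $z\notin\tconv(x,y)$. Let $\lambda=\min(z-x)$ be attained at $i$, and let $\mu=\min(z-y)$ be attained at $j$. Since $z\ne\max(x+\lambda\one,y+\mu\one)$, there is an index $k$ with $z_k>x_k+\lambda$ and $z_k>y_k+\mu$. This means that
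\[
z_i-z_k<x_i-x_k\qquad\text{and}\qquad z_j-z_k<y_j-y_k .
\]
For all $s$ and $t$ in these two gaps, $H$ contains $z$ but neither $x$ nor $y$. So \eqref{eq:defect} is positive, and $z$ lies on no $d_\varepsilon$-geodesic from $x$ to $y$.
\end{proof}

\section{Towards a Choice of Geometry}
\label{sec6}

A \emph{geometry on tree spaces} consists of a metric on each $\U_A$ that induces the usual topology, together with a chosen geodesic between any two points. Our results show exactly which of three natural demands can be met together.

\begin{corollary}
\label{cor:three}
Consider the following properties of a geometry on tree spaces:
\begin{itemize}
\item[\rm(i)] restriction to fewer taxa maps each chosen geodesic onto the chosen geodesic between the restricted trees;
\item[\rm(ii)] geodesics are unique;
\item[\rm(iii)] each closed ball contains the chosen geodesic between any two of its points.
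\end{itemize}
Any two of these can hold together, but not all three. If {\rm(i)} and {\rm(iii)} hold, then the metric on $\U_m$ is a multiple of $\dtr$ for every $m\ge4$.
\end{corollary}

\begin{proof}
The BHV metric has (ii) and (iii). With tropical segments, $\dtr$ has (i) and (iii), and $d_\varepsilon$ has (i) and (ii). If (i) holds, then the chosen geodesics are tropical segments, by Corollary~\ref{cor:rules}(b). If (iii) holds as well, then Theorem~\ref{thm:tropunique} applies. In that case (ii) fails, because ordinary segments inside a cone are also geodesics for $\dtr$.
\end{proof}

These results bear on dimension reduction. To fit $r$-dimensional convex subspaces to data, one would like such a subspace to pass through any $r+1$ trees. By Corollary~\ref{cor:trees}, this is impossible for $2\le r\le m-3$ under every upper curvature bound, and it fails on an open set of tuples. In the metric $d_\varepsilon$, geodesics are unique, and the hull of any $r+1$ trees is a compact polyhedral complex of dimension at most $r$; see \cite[\S5.2]{MS}. So the obstruction to planes comes from the curvature bound, and not from uniqueness of geodesics. As for averaging, Corollary~\ref{cor:rules}(a) shows that a single-valued mean which commutes with deleting taxa must ignore all but one of its inputs. Tropical polytopes are the set-valued substitutes.

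We end with two questions that our methods leave open. Corollary~\ref{cor:trees} gives triangles of dimension at least three for all $\CAT(0)$ metrics, while the dimension for the BHV metric grows with $m$ \cite{LSTY}.

\begin{problem}
Given $k$, is it true for all large $m$ that every $\CAT(0)$ metric on $\U_m$ has a geodesic triangle of dimension at least $k$?
\end{problem}

A negative answer to the next question would imply both Corollary~\ref{cor:trees} for $\CAT(0)$ triangles, in its global form, and the impossibility in Corollary~\ref{cor:three}.

\begin{problem}
For $m\ge5$, does $\U_m$ carry a metric with unique geodesics and convex balls in which all geodesic triangles have dimension at most two?
\end{problem}

\end{document}
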